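\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\h}{\hbar}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\vo}{v^{\circ}}

\begin{document}

\title[$A_{n-1}$ singularities and the Vandermonde determinant]
{$A_{n-1}$ singularities, $n$KdV hierarchies\\ and the Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Givental proved in \cite{Gi} that the total descendent potential of the
$A_{n-1}$-singularity solves the $n$KdV hierarchy, and that more generally the
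formula defining this potential makes a solution of $n$KdV out of $n-1$
solutions of KdV. We give a short algebraic proof of both statements. When the
KdV solutions are written as Wronskians and the result is evaluated in Miwa
variables, the three operations in Givental's formula become three groups of
factors in one Vandermonde determinant. Besides the definition of the
potential, the proof uses Sato's description of tau-functions and, for the
first statement, the Witten -- Kontsevich theorem.
\end{abstract}

\maketitle

\section{Introduction: Polynomials and descendent potentials.}

Let $N=n-1\geq 1$, and let $\T=\CC^N$ be the space of polynomials
\[ F(x,\tau)=x^n/n+\tau_1x^{n-2}+\dots+\tau_{n-1}. \]
A tangent vector $X$ to $\T$ is determined by the polynomial $XF$ of degree at
most $n-2$. Multiplying such polynomials modulo $F'=\p F/\p x$ gives a product
$\bullet$ with unit $\1$ on each tangent space. Integration over a large circle
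gives the invariant pairing
\[ (X,Y)=\frac{1}{2\pi\sqrt{-1}}\oint \frac{XF\cdot YF}{F'}\,dx . \]
This is K. Saito's Frobenius structure of the $A_{n-1}$-singularity (see
\cite{D}). The metric is flat. We use flat coordinates vanishing at $\tau=0$ to
identify $\T$ and its tangent spaces with $H=\CC[x]/(x^{n-1})$, and write
$\p_a$ for the coordinate vector fields.

Givental \cite{GiQ} attaches to a semisimple Frobenius structure its {\em total
descendent potential}. In our case it is the following function of
$\q=q_0+q_1z+\dots\in H[z]$:
\begin{equation}\label{formula}
\D_{A_{n-1}}=C\ \hat S^{-1}\,\Psi\,\hat R\ e^{(U/z)\hat{\ }}\
\prod_{i=1}^{N}\D_{A_1}(\q_i).
\end{equation}
Here $\D_{A_1}$ is the Witten -- Kontsevich tau-function, and there is one
factor for each critical point of $F$. The main theorem of \cite{Gi} says that
(\ref{formula}) solves the $n$KdV hierarchy. It is one of the steps in the
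proof \cite{FSZ} of Witten's conjecture on higher spin curves.

The proof in \cite{Gi} conjugates vertex operators by $\hat S$ and $\hat R$,
continues the Hirota form analytically from infinity to the critical values,
and matches the resulting phase factors by means of the monodromy and braid
groups. This method has since been carried much further; see \cite{GiM} and,
for recent examples, \cite{Mi,CLS}. A second approach identifies Givental's
formula with topological recursion \cite{E,DOSS,DNOPS} and then proves that the
recursion is KP integrable. Guo, Ji and Zhang \cite{GJZ} do this for spectral
curves with one boundary point, and make the comparison with descendents.
Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{A2} treat all
rational spectral curves, by deforming to a case settled through the $x$--$y$
swap \cite{A1}. In \cite{A3} they show that a convolution of KP integrable
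systems of differentials is KP integrable.

In this paper we evaluate (\ref{formula}) directly and find a determinant. The
operator $\hat S^{-1}\Psi\hat R$ consists of three steps: the exponential of a
Laplacian, a linear substitution, and multiplication by a Gaussian. Write the
KdV solutions as Wronskians, with spectral parameters $x_\alpha$ near the
critical points of $F$, and take Miwa variables $y_b$ near $x=\infty$. The
three steps then supply, in this order, the three factors of
\[ \prod_{\alpha<\beta}(x_\alpha-x_\beta)\ \prod_{\alpha,b}(x_\alpha-y_b)\
\prod_{b<c}(y_b-y_c). \]
This product is a Vandermonde determinant, and the theorem follows by column
operations. No vertex operators are conjugated, nothing is continued
analytically or deformed, and topological recursion does not appear. Scalar
factors attached to the individual points only rescale rows of the determinant,
so there are no phases to match.

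Section $2$ recalls the definition of (\ref{formula}). In Section $3$ we recall
Sato's theorem and state Givental's result (Theorem $1$). Section $4$ contains
the determinant argument, for an operator $\B$ built from the Taylor
coefficients of $\log(x-y)$ (Theorem $2$). In Sections $5$ and $6$ we show that
Givental's operator is $\B$ (Theorem $3$). In Section $7$ we deduce the general
construction of $n$KdV solutions (Theorem $4$), and with it Theorem $1$.

Most of the ingredients have a history. The operator $\B$ is the genus-$0$
string vertex of a free boson \cite{LPP}, and the factorization above is
bosonization on the sphere; for string vertices and Hirota equations see
\cite{NW}. Theorem $2$ is close in content to the convolution theorem of
\cite{A3}, and we do not claim that its statement is new. With one finite point
it is essentially the invariance of KP under changes of the spectral parameter,
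which was applied to Hodge integrals and to the rank-one Givental group in
\cite{Ka,Al}. The relation of $\log(x-y)$ to the Laplacian in $\hat R$ is known
from \cite{E,DOSS}, and its relation to the Gaussian in $\hat S$ from the
dispersionless theory \cite{TT}. Proposition $1$ is a special case of Theorems
$2$ and $3$ of \cite{Gi}. The telescoping sums of Section $6$ and the count in
Proposition $3$ are modelled on Sections $7$ and $8$ of that paper. Everything
we need from this list is proved below. What we have not seen elsewhere is the
reduction of the whole theorem to one determinant.

\section{The ingredients of the formula.}

The definitions in this section are those of \cite{GiQ,Gi}.

Fix $\tau$ such that $F$ has distinct critical points $a_1,\dots,a_N$. Put
$u_i=F(a_i)$ and $\Delta_i=F''(a_i)$, and define $e_i\in H$ by
$(e_i,X)=XF(a_i)/\sqrt{\Delta_i}$. By the residue theorem the $e_i$ form an
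orthonormal basis. The matrix $\Psi$ identifies $\CC^N$ with $H$ through this
basis. We omit it from now on and write $\q_i=(\q,e_i)$. Further,
$U=\operatorname{diag}(u_i)$, and $C$ is a non-zero constant.

The series $S=1+S_1z^{-1}+\dots$ is determined, as a function of $\tau$, by
\begin{equation}\label{S}
\p_aS_{k+1}=\p_a\bullet S_k,\qquad S|_{\tau=0}=1 .
\end{equation}
In particular $S_1\1=\tau$. The series $R=1+R_1z+\dots$ is given by the
stationary phase expansions at the points $a_i$:
\begin{equation}\label{R}
(R(z)e_i,X)\sim(-2\pi z)^{-1/2}\int e^{(F-u_i)/z}\,XF\,dx .
\end{equation}
Both series are symplectic: $S^t(-z)S(z)=R^t(-z)R(z)=1$. Their quantizations
act by
\begin{equation}\label{action}
(\hat S^{-1}\G)(\q)=e^{W(\q,\q)/2\h}\,\G([S\q]_+),\qquad
(\hat R\G)(\q)=(e^{\h V(\p,\p)/2}\G)(R^{-1}\q)
\end{equation}
(\cite{GiQ}, Propositions 5.3 and 7.3). Here $[\ ]_+$ discards negative powers
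of $z$, $W(\q,\q')=\sum(q_k,W_{kl}q'_l)$,
$V(\p,\p)=\sum(\p_{q_k},V_{kl}\p_{q_l})$, and
\[ \sum_{k,l\geq0}\frac{W_{kl}}{z_1^kz_2^l}
=\frac{S^t(z_1)S(z_2)-1}{z_1^{-1}+z_2^{-1}},\qquad
\sum_{k,l\geq0}V_{kl}z_1^kz_2^l=\frac{1-R^t(-z_1)R(-z_2)}{z_1+z_2}. \]
Equivalently, with terms of negative index set to zero,
\begin{equation}\label{WV}
\begin{aligned}
W_{k-1,l}+W_{k,l-1}&=S_k^tS_l-\delta_{k0}\delta_{l0},\\
V_{k-1,l}+V_{k,l-1}&=\delta_{k0}\delta_{l0}-(-1)^{k+l}R_k^tR_l .
\end{aligned}
\end{equation}

Now let $\q$ have scalar coefficients. A function of $\q$ is {\em tame at
$-cz$} if it has the form $\exp\sum_{g\geq0}\h^{g-1}\F^{(g)}$, where
$\F^{(g)}$ is a formal series in the coefficients $t_k$ of $\bt=\q+cz$, and
each of its monomials $t_{k_1}\cdots t_{k_r}$ satisfies
\begin{equation}\label{tame}
k_1+\dots+k_r\leq 3g-3+r .
\end{equation}
The function $\D_{A_1}$ is obtained by taking $c=1$ and
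\[ \F^{(g)}=\sum_r\frac1{r!}\int_{\overline{\mathcal M}_{g,r}}
\bt(\psi_1)\cdots\bt(\psi_r). \]
It is tame because $\dim\overline{\mathcal M}_{g,r}=3g-3+r$. By the dilaton
equation it is invariant, up to a constant factor, under
$(\q,\h)\mapsto(\q/c,\h/c^2)$. In this way it is regarded as tame at $-cz$ for
any $c\neq0$. The $i$-th factor in (\ref{formula}) is taken with
$c=(\1,e_i)=\Delta_i^{-1/2}$. By the string equation, $e^{(U/z)\hat{\ }}$ fixes
the product of these factors. Thus
\begin{equation}\label{formula2}
\D_{A_{n-1}}=C\ \hat S^{-1}\hat R\ \prod_{i=1}^N\D_{A_1}(\q_i).
\end{equation}
This is a formal function near $\q=\tau-z\1$, as we shall see in Section $7$.

\section{Tau-functions and determinants.}

Put $\eps=\sqrt\h$ and $\KK=\CC((\eps))$. For $T=(T_1,T_2,\dots)$ write
$\xi(T,w)=\sum T_jw^j$, and let $[w]=(w,w^2/2,w^3/3,\dots)$. A series
$\Phi\in\KK[[T]]$ is a {\em tau-function} (of the KP hierarchy) if
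\begin{equation}\label{hirota}
\operatorname{Res}_{\zeta=\infty}\ e^{\xi(T'-T'',\zeta)}\,
\Phi(T'-[\zeta^{-1}])\,\Phi(T''+[\zeta^{-1}])\,d\zeta=0 .
\end{equation}
Expanded in $T'-T''$, this is a system of bilinear differential equations with
constant coefficients. Expanded in both $T'$ and $T''$, it is a system of
quadratic equations, each on finitely many Taylor coefficients of $\Phi$. It is
preserved by the change $T\mapsto-T$, and by multiplication of $\Phi$ by the
exponential of a linear function.

Let $s_\nu(T)$ be the Schur polynomials. We use the Pl\"ucker form of
(\ref{hirota}).

\medskip

{\bf Sato's theorem} (\cite{Sa}; see also \cite{MJD}). {\em A series
$\Phi=\sum c_\nu s_\nu$ is a tau-function if and only if for each $r\geq1$
there is a matrix $(M_{ak})_{1\leq a\leq r,\ k\geq0}$ over $\KK$ such that
$c_\nu=\det(M_{a,\nu_b+r-b})_{a,b=1}^r$ for all partitions $\nu$ with at most
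$r$ parts.}

\medskip

Let $\Pi(w_1,\dots,w_r)=\prod_{a<b}(w_a-w_b)$. Recall that
$\Pi(w)\,s_\nu(\sum_a[w_a])$ equals $\det(w_a^{\nu_b+r-b})$ if $\nu$ has at
most $r$ parts and vanishes otherwise. Recall also Cauchy's identity
$\exp\sum_a\xi(T,w_a)=\sum_\nu s_\nu(T)\,s_\nu(\sum_a[w_a])$. With these
formulas, the two directions of Sato's theorem give two familiar facts.

\medskip

(A) {\em Wronskians.} Let $\Phi$ be a tau-function, and let $\Phi^{(r)}$ be the
sum of those terms $c_\nu s_\nu$ whose diagrams fit in the $r\times r$ square.
Then
\begin{equation}\label{wronskian}
\Phi^{(r)}(T)=(\mu_1\otimes\dots\otimes\mu_r)
\Big(\Pi(w_1,\dots,w_r)\ e^{\sum_a\xi(T,w_a)}\Big),
\end{equation}
where $\mu_a$ is the linear functional on $\KK[[w_a]]$ given by
$\sum f_kw_a^k\mapsto\sum_{k<2r}M_{ak}f_k$.

\medskip

(B) {\em Miwa variables} (cf. \cite{Ko}). Suppose that for each $m\geq1$ there
are Laurent series $\phi_1,\dots,\phi_m\in\KK((w))$ with
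\[ \Pi(w_1,\dots,w_m)\ \Phi\Big(-\sum_b[w_b]\Big)=\det(\phi_a(w_b)). \]
Then $\Phi$ is a tau-function. Indeed, comparing coefficients of
$\prod_b w_b^{\nu_b+m-b}$ shows that $\Phi(-T)$ meets Sato's condition, with
$M_{ak}$ the coefficient of $w^k$ in $\phi_a$.

\medskip

Solutions of the {\em $n$KdV hierarchy} are the tau-functions independent of
$T_n,T_{2n},\dots$. The other times are coordinates on $H[z]$ through
\begin{equation}\label{times}
\Q(T)=\sum_{k\geq0}\sum_{i=1}^{n-1}i(i+n)\cdots(i+kn)\ T_{i+kn}\ [x^{i-1}]\,z^k,
\end{equation}
where $[x^{i-1}]$ is the class of the monomial in $H$. We say that a function
$\D(\q)$, given near a point $\q_*$, satisfies $n$KdV if
$\D(\q_*+\eps\Q(T))$ is a tau-function up to a constant factor.

For $n=2$ this is the KdV hierarchy, with $Q_k=(2k+1)!!\,T_{2k+1}$. The {\em
Witten -- Kontsevich theorem} \cite{W,Ko} states that $\D_{A_1}$ satisfies it.
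Moving the base point from $-z$ to $-cz$ only replaces $\eps$ by $\eps/c$.

\medskip

{\bf Theorem 1} (Givental \cite{Gi}). {\em For every $\tau$ such that $F$ has
distinct critical points, the total descendent potential $\D_{A_{n-1}}$ given
by (\ref{formula}) satisfies the $n$KdV hierarchy.}

\medskip

{\em Remark.} In \cite{Gi} the conclusion is also written as a regularity
condition, numbered (4.3) there: the $1$-form in (\ref{hirota}), with the times
$T'_{kn},T''_{kn}$ set to zero and summed over the $n$ branches of
$\zeta=(n\lambda)^{1/n}$, contains no negative powers of $\lambda$. This
follows from our formulation, because differentiating (\ref{hirota}) $k$ times
in $T'_n$ inserts $(n\lambda)^k$ under the residue.

\section{Gluing tau-functions.}

In this section $a_1,\dots,a_N$ are any distinct points of the $x$-line,
$a_0=\infty$, and $w_i$ is any local coordinate vanishing at $a_i$.

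Let $x$ be near $a_i$ and $y$ near $a_j$. Divide $x-y$ by $w_i(x)-w_i(y)$ if
$i=j$, multiply it by $w_0(x)$ if $i=0$, and multiply it by $w_0(y)$ if $j=0$.
The result is a power series in $w_i(x),w_j(y)$ with non-zero constant term.
Let
\[ B^{ij}(x,y)=\sum_{k,l\geq1}B^{ij}_{kl}\ w_i(x)^k\,w_j(y)^l=B^{ji}(y,x) \]
be the sum of those terms of its logarithm which involve both variables. Then
\begin{equation}\label{factor}
x-y=\pm\,(w_i(x)-w_j(y))^{\delta_{ij}}\ h_{ij}(x)\,h_{ji}(y)\ e^{B^{ij}(x,y)} .
\end{equation}
Here $h_{ij}$ is an invertible power series in $w_i$ if $i>0$, and a non-zero
Laurent series in $w_0$ if $i=0$. (For $i=j$ the two one-variable factors can
be chosen equal, by symmetry.)

Take $N$ sets of times $T^1,\dots,T^N$ and one more set $T$. Introduce the
commuting operators $p^0_k=-kT_k$ and $p^i_k=\p/\p T^i_k$ for $i>0$. For a
polynomial $\Phi(T^1,\dots,T^N)$ put
\begin{equation}\label{B}
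\B\Phi=\exp\Big(\frac12\sum_{i,j=0}^N\ \sum_{k,l\geq1}B^{ij}_{kl}\,p^i_kp^j_l\Big)
\,\Phi\ \Big|_{T^1=\dots=T^N=0}.
\end{equation}
This is a power series in $T$. We extend $\B$ term by term to
$\CC[T^1,\dots,T^N][[\eps]]$.

\medskip

{\bf Theorem 2.} {\em If $\Phi_i\in\CC[T^i][[\eps]]$, $i=1,\dots,N$, are
tau-functions, then so is $\B(\Phi_1\cdots\Phi_N)$.}

\medskip

{\em Proof.} As $r\to\infty$, the truncations $\Phi_i^{(r)}$ converge to
$\Phi_i$ $\eps$-adically, and the equations (\ref{hirota}) survive such limits.
So we may assume that each $\Phi_i$ has the form (\ref{wronskian}). Regard the
$r$ auxiliary variables of $\Phi_i$ as the values of $w_i$ at $r$ points near
$a_i$. This gives $rN$ points $x_\alpha$, each lying near some
$a_{i(\alpha)}$ and carrying a functional $\mu_\alpha$. Add $m$ points
$y_1,\dots,y_m$ near $a_0$. For $0\leq i\leq N$, let $r_i$ be the number of
points near $a_i$, and let $\Pi_i$ be the Vandermonde product of their
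coordinates $w_i$. Then
\[ \Phi_1\cdots\Phi_N=\Big(\bigotimes_\alpha\mu_\alpha\Big)(\Pi_1\cdots\Pi_N\,E),
\qquad E=\exp\sum_\alpha\xi\big(T^{i(\alpha)},w_{i(\alpha)}(x_\alpha)\big). \]

Apply $\B$ to $E$ and substitute $T=-\sum_b[w_0(y_b)]$. Every $p^i_k$,
including $p^0_k$, turns into the sum of the values of $w_i^k$ at the points
near $a_i$. The exponent in (\ref{B}) therefore becomes half the sum of the
values of $B^{ij}$ over all ordered pairs of our $rN+m$ points, coinciding
pairs included. Multiplying (\ref{factor}) over the unordered pairs of distinct
points, we get
\[ \Pi_0\Pi_1\cdots\Pi_N\ \B E=\pm\,\Pi(x_1,\dots,x_{rN},y_1,\dots,y_m)\
\prod_\alpha g_{i(\alpha)}(x_\alpha)\ \prod_bg_0(y_b), \]
where $g_i(x)=e^{B^{ii}(x,x)/2}\prod_jh_{ij}(x)^{\delta_{ij}-r_j}$.

The right side is a determinant with one row for each point. The functionals
$\mu_\alpha$ commute with $\B$, since they involve finitely many Taylor
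coefficients, and each of them acts on its own row. Hence
\[ \Pi_0\cdot\B(\Phi_1\cdots\Phi_N)\Big(-\sum_b[w_0(y_b)]\Big)=
\pm\det\begin{pmatrix}\mu_\alpha\big(g_{i(\alpha)}(x_\alpha)\,x_\alpha^k\big)\\[2pt]
g_0(y_b)\,y_b^k\end{pmatrix}_{0\leq k<rN+m}. \]
The upper $rN$ rows have entries in $\KK$. Column operations over $\KK$ make
these rows vanish in the last $m$ columns. The determinant is then a constant
times $\det(g_0(y_b)f_a(y_b))_{a,b=1}^m$ for some polynomials $f_a$, and (B)
applies. $\square$

\section{Expansions at infinity and at the critical points.}

From now on $a_1,\dots,a_N$ are the critical points of $F$. Put
\[ \zeta_0=(nF)^{1/n}=x+O(x^{-1}),\qquad
\zeta_i=\sqrt{2(F-u_i)}=\sqrt{\Delta_i}\,(x-a_i)+\dots, \]
and choose the local coordinates $w_0=1/\zeta_0$ and $w_i=\zeta_i$ for $i>0$.
A bar over a series will mean its odd part in each of the variables $w_i$ with
$i>0$ on which it depends. The bar does nothing to $w_0$.

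Let $D=(1/F')\,d/dx$. Near infinity $D=-w_0^{n+1}d/dw_0$. Near $a_i$ we have
$D=w_i^{-1}d/dw_i$. So $D$ commutes with the bar and is invertible on odd
Laurent series in $w_i$, with
\begin{equation}\label{Dinv}
D^{-k}w_i^{-1}=w_i^{2k-1}/(2k-1)!!,\qquad k\geq0 .
\end{equation}

Define a rational function $v(x)$ with values in $H$ by $(v(x),X)=XF(x)/F'(x)$.
Its partial fraction expansion is
\begin{equation}\label{v}
v(x)=\sum_{i=1}^N\frac{e_i}{\sqrt{\Delta_i}\,(x-a_i)} .
\end{equation}
The corresponding functions for the model polynomials $\zeta_0^n/n$ and
$\zeta_i^2/2$ are
\[ \vo=\sum_{j=1}^{n-1}[x^{j-1}]\,w_0^j\ \ \text{near }\infty,\qquad
\vo=e_i/w_i\ \ \text{near }a_i . \]

\medskip

{\bf Proposition 1.} {\em Near infinity $v=\sum_{k\geq0}S_k(-D)^k\vo$. Near
$a_i$ with $i>0$, $\bar v=\sum_{k\geq0}R_k(-D)^{-k}\vo$.}

\medskip

{\em Proof.} Near $a_i$ write $\bar v=\sum_{k\geq0}c_kw_i^{2k-1}$. Since
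$XF\,dx=(v,X)\,w_i\,dw_i$, formula (\ref{R}) reads
\[ R(z)e_i=(-2\pi z)^{-1/2}\sum_kc_k\int e^{w^2/2z}w^{2k}dw
=\sum_k(2k-1)!!\,c_k\,(-z)^k . \]
Together with (\ref{Dinv}) this gives the second claim.

For the first claim let $\tau$ vary, and write
$\p_aF\,\p_bF=(\p_a\bullet\p_b)F+K_{ab}F'$. In flat coordinates one has the
standard identity $\p_a\p_bF=K_{ab}'$.\footnote{Here is a proof. For vector
fields $X,Y$ let $K_{XY}$ be the polynomial part of $XF\cdot YF/F'$. The rule
$(\nabla_XY)F=X(YF)-K'_{XY}$ defines a torsion-free connection. Put $f=XF$,
$g=YF/F'$, $h=ZF/F'$. Then $g$, $h$, $K_{XY}-fg$ and $K_{XZ}-fh$ are all
$O(1/x)$. So $X(Y,Z)-(\nabla_XY,Z)-(Y,\nabla_XZ)$ is the coefficient of $1/x$
in $(fg)'h+(fh)'g-f'gh=(fgh)'$, which is zero. Thus $\nabla$ is the
Levi-Civita connection, and $\nabla_{\p_a}\p_b=0$.}
The derivative along $\p_a$ at fixed $w_0$ is $\p_a-(\p_aF)D$, and
\[ \big(\p_a-(\p_aF)D\big)\frac{\p_bF}{F'}
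=\frac1{F'}\Big(\p_a\p_bF-\Big(\frac{\p_aF\,\p_bF}{F'}\Big)'\Big)
=-D\,\frac{(\p_a\bullet\p_b)F}{F'} . \]
Thus $v$, as a power series in $w_0$ with coefficients depending on $\tau$,
satisfies $\p_av=-\p_a\bullet Dv$, and it equals $\vo$ at $\tau=0$. By
(\ref{S}), the series $\sum S_k(-D)^k\vo$ has the same two properties. They
determine the coefficients of a series one after another, because $D$ raises
the degree in $w_0$. $\square$

\medskip

{\bf Proposition 2.} {\em For $0\leq i,j\leq N$, the series $G=\bar B^{ij}(x,y)$
satisfies
\begin{equation}\label{key}
(D_x+D_y)\,G=\delta_{ij}\,(\vo(x),\vo(y))-(\bar v(x),\bar v(y)).
\end{equation}
It is the only solution among power series divisible by $w_i(x)w_j(y)$.}

\medskip

{\em Proof.} From (\ref{v}) and $1/F'(x)=\sum_k\Delta_k^{-1}(x-a_k)^{-1}$ we
find
\[ (D_x+D_y)\log(x-y)=\frac{1/F'(x)-1/F'(y)}{x-y}=-(v(x),v(y)). \]
The model polynomials satisfy the same identity,
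\[ (D_x+D_y)\log(\zeta_i(x)-\zeta_i(y))=-(\vo(x),\vo(y)), \]
because $(\zeta^{1-d}-\eta^{1-d})/(\zeta-\eta)=-\sum_{k=1}^{d-1}\zeta^{-k}\eta^{k-d}$;
take $d=n$ for $i=0$ and $d=2$ for $i>0$. Now $\bar B^{ij}$ is obtained by
applying the bar to
\[ \log(x-y)-\delta_{ij}\log(\zeta_i(x)-\zeta_i(y)). \]
Indeed, this expression differs from $B^{ij}$ by functions of one variable, and
none of them is left after the bar. For $i,j>0$ the bar kills them. For $i>0=j$
we get the odd part of $\log(1-x/y)$, which is divisible by $w_i(x)w_0(y)$. For
$i=j=0$ the expression is divisible by $w_0(x)w_0(y)$, since
$x=\zeta_0+O(w_0)$. This proves (\ref{key}).

Let $G\neq0$ be divisible by $w_i(x)w_j(y)$. We check that $(D_x+D_y)G\neq0$.
If $i>0$, take the lowest power $w_i(x)^k$ occurring in $G$. Then $D_x$ produces
a term with $w_i(x)^{k-2}$ which nothing cancels. The case $j>0$ is symmetric.
If $i=j=0$, the operator is homogeneous, so we may assume that $G$ is a
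homogeneous polynomial and argue in the same way with the highest power of
$w_0(x)$. $\square$

\section{The Gaussian, the substitution and the Laplacian.}

Let $\bP=\sum P_kz^k\in H[[z]]$. Use the odd times among $T^1,\dots,T^N$ as
coordinates of $\bP$, by the KdV rule $(P_k,e_i)=(2k+1)!!\,T^i_{2k+1}$. A
polynomial in $\bP$ is thus a polynomial in $T^1,\dots,T^N$ independent of the
even times.

\medskip

{\bf Theorem 3.} {\em For every polynomial $\Phi(\bP)$, and with $\Q=\Q(T)$,}
\[ (\B\Phi)(T)=e^{W(\Q,\Q)/2}\ \big(e^{V(\p,\p)/2}\Phi\big)(R^{-1}[S\Q]_+). \]

\medskip

{\em Proof.} Split the exponent of (\ref{B}) into three parts. The terms with
$i,j>0$ form a Laplacian. By Taylor's formula, the terms with exactly one zero
index perform the substitution $T^i_k=\sum_lB^{i0}_{kl}\,p^0_l$. The terms with
$i=j=0$ give a Gaussian factor. Since $\Phi$ does not depend on even times, we
may replace $B^{ij}$ by $\bar B^{ij}$ throughout.

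We compare the three parts with those on the right by means of generating
series. For $y$ near infinity, and for $x$ near $a_i$ with $i>0$, formulas
(\ref{times}) and (\ref{Dinv}) give
\begin{align*}
\m_y&:=\Q([w_0(y)])=\sum_{k\geq0}z^k(-D)^k\vo(y),\\
\ell_x(\bP)&:=\sum_{k\ \mathrm{odd}}T^i_k\,w_i(x)^k=\sum_{k\geq0}(P_k,D^{-1-k}\vo(x)).
\end{align*}
Setting $p^0_l=w_0(y)^l$ amounts to $\Q=-\m_y$. So the theorem reduces to the
three identities
\begin{equation}\label{three}
W(\m_x,\m_y)=\bar B^{00},\qquad
-\ell_x(R^{-1}[S\m_y]_+)=\bar B^{i0},\qquad
V(\ell_x,\ell_y)=\bar B^{ij},
\end{equation}
where $i,j>0$, and $x,y$ lie near the points indicated by the superscripts. The
left sides are power series divisible by both local coordinates. By Proposition
$2$ it suffices to check that they satisfy (\ref{key}).

By (\ref{WV}) and Proposition $1$,
\begin{align*}
(D_x+D_y)\,W(\m_x,\m_y)
&=-\sum_{k,l\geq0}\big((-D)^k\vo(x),(W_{k-1,l}+W_{k,l-1})(-D)^l\vo(y)\big)\\
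&=(\vo(x),\vo(y))-(v(x),v(y)),\\
(D_x+D_y)\,V(\ell_x,\ell_y)
&=\sum_{k,l\geq0}\big(D^{-k}\vo(x),(V_{k-1,l}+V_{k,l-1})D^{-l}\vo(y)\big)\\
&=(\vo(x),\vo(y))-(\bar v(x),\bar v(y)).
\end{align*}
In the last line the first term vanishes for $i\neq j$, as required.

Proposition $1$ and $R^{-1}(z)=R^t(-z)$ also give
\[ [S\m_y]_+=\sum_{k\geq0}z^k(-D)^kv(y),\qquad
\ell_x(R^{-1}\bP)=\sum_{k\geq0}(P_k,D^{-1-k}\bar v(x)). \]
Hence the left side of the middle identity in (\ref{three}) is
\[ -\sum_{k\geq0}\big(D^{-1-k}\bar v(x),(-D)^kv(y)\big). \]
Under $D_x+D_y$ this sum telescopes to $-(\bar v(x),v(y))$. $\square$

\section{From KdV solutions to an $n$KdV solution.}

It remains to account for the dilaton shift.

\medskip

{\bf Proposition 3.} {\em Let $\G(\bt)$ be a tame solution of the KdV
hierarchy, let $\gamma\in z^2\CC[[z]]$, and put
$\bP=\sum(2k+1)!!\,T_{2k+1}z^k$. Then $\G(\gamma+\eps\bP)$ belongs to
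$\CC[T][[\eps]]$ and is a tau-function. Its coefficient at each power of $\eps$
is polynomial in $\gamma$ as well.}

\medskip

{\em Proof.} A term of $\h^{g-1}\F^{(g)}(\gamma+\eps\bP)$ is a multiple of
$\eps^{2g-2+r}P_{k_1}\cdots P_{k_r}\gamma_{l_1}\cdots\gamma_{l_s}$. By
(\ref{tame}),
\[ \sum k_a+\sum(l_b-1)\leq3g-3+r,\qquad\text{where all }l_b\geq2 . \]
So there are finitely many terms for given $g$ and $r$. All of them have
$2g-2+r>0$, except for a constant in genus $1$. This proves the polynomiality.

After division by $\G^2$ and expansion in $\eps$, the Hirota equations become
polynomial relations with constant coefficients among the derivatives of the
$\F^{(g)}$. By (\ref{tame}) these derivatives lie in the ring
$\CC[t_2,t_3,\dots][[t_0,t_1]]$. Translation by $\gamma$ is an automorphism of
this ring commuting with differentiation, so it preserves the relations.
$\square$

\medskip

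{\bf Theorem 4.} {\em For $i=1,\dots,N$ let $\G_i$ be a solution of the KdV
hierarchy which is tame at $-(\1,e_i)z$. Then
\[ \D=\hat S^{-1}\hat R\ \prod_{i=1}^N\G_i(\q_i) \]
is a formal function near $\q_*=\tau-z\1$ and satisfies the $n$KdV hierarchy.}

\medskip

{\em Proof.} Since $S_1\1=\tau$, we have $[S\q_*]_+=-z\1$. Therefore
\[ R^{-1}[S(\q_*+\eps\Q)]_+=-z\1+\gamma+\eps\,R^{-1}[S\Q]_+,\qquad
\gamma=z(1-R^{-1})\1\in z^2H[[z]]. \]
Let $\Phi_i(T^i)$ be the value of $\G_i$ at $\bt=(\gamma+\eps\bP,e_i)$. By
Proposition $3$ it is a tau-function in $\CC[T^i][[\eps]]$, and it does not
depend on the even times.

The Laplacian in (\ref{action}) commutes with the translation by $\gamma$; by
Proposition $3$ all the sums involved are finite at each order in $\eps$. In
the variables $\bP$ the Laplacian loses its factor $\h$. Thus (\ref{action})
and Theorem $3$, applied at each order in $\eps$, give
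\[ \D(\q_*+\eps\Q(T))=e^{W(\q_*,\q_*)/2\h}\ e^{W(\q_*,\Q(T))/\eps}\
\B(\Phi_1\cdots\Phi_N)(T). \]
The first factor on the right is a constant, the second is the exponential of a
linear function, and the third is a tau-function by Theorem $2$. The left side
does not involve $T_n,T_{2n},\dots$, by (\ref{times}). $\square$

\medskip

{\em Proof of Theorem $1$.} By the Witten -- Kontsevich theorem we may take
$\G_i=\D_{A_1}$ for all $i$ in Theorem $4$. The resulting function is
(\ref{formula2}), up to the constant $C$. $\square$

\medskip

{\em Remark.} In Theorem $4$ of \cite{Gi} the factors are
$\G_i=e^{(u_i/z)\hat{\ }}\D_i$, where the $\D_i$ are tame KdV solutions, and
the stability hypothesis there says that the $\G_i$ are tame too. The string
flow $e^{(u/z)\hat{\ }}$ preserves KdV. This is the classical Galilean
symmetry, and also the case $F=x^2/2-u$ of the theorem just proved, in which
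$R=1$ and $S=e^{-u/z}$. So Givental's general construction is contained in
Theorem $4$ above.

\end{document}
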